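\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\vphi}{\varphi}
\newcommand{\Cm}{C^{(-)}_{\varphi Q}}
\newcommand{\Cp}{C^{(+)}_{\varphi Q}}
\newcommand{\Ct}{C_{\varphi t}}
\newcommand{\Ctb}{C_{\varphi tb}}
\newcommand{\sh}{\hat s}
\newcommand{\M}{{\cal M}}
\newcommand{\DD}{\overset{\leftrightarrow}{D}}

\begin{document}
\title{Top-quark vector couplings from hard boson fusion\\ at the muon collider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive stronger projected limits on the three dimension-six
coefficients that modify the left- and right-handed $ttZ$ couplings and
the right-handed $tbW$ coupling at a muon collider. The limits come
from central $b\bar b$, $t\bar t$ and $t\bar b$ pairs of multi-TeV
mass. The left-handed $ttZ$ coefficient $\Cm$ turns out to be best
measured with no top quark in the final state, since its contribution
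grows as the squared energy in $W^+W^-\to b\bar b$ but not in
$W^+W^-\to t\bar t$. We compute the signals and the fusion and
radiative-return backgrounds analytically, at tree level and leading
power. At $\sqrt s=10$~TeV with $10~{\rm ab}^{-1}$ and no forward
detector, the $95\%$ CL limits for $\Lambda=1$~TeV are
$-0.023<\Cm<0.020$, $-0.052<\Ct<0.11$ and $|\Ctb|<0.15$. If the forward
particles are identified they become $-0.018<\Cm<0.017$,
$-0.027<\Ct<0.032$ and $|\Ctb|<0.13$. These last intervals are narrower
than the best ones of Urcelay, Bouzas and Larios by factors of $5.8$,
$1.8$ and $2.5$. The limits scale as $1/s$, and at $14$~TeV the factors
are $7.3$, $2.1$ and $3.2$.
\end{abstract}

\section{Introduction}

The electroweak couplings of the top quark are much less well known
than those of the lighter fermions, and a multi-TeV muon collider (MuC)
would be a natural place to measure them~\cite{muc}. Urcelay, Bouzas
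and Larios~\cite{ubl} have recently surveyed its reach for six Wilson
coefficients, using the total cross sections of six top-production
modes. For the three coefficients that modify vector currents, their
best $95\%$ CL limits at $\sqrt s=10$~TeV are
\begin{equation}
 \Cm\in[-0.10,0.10],\qquad \Ct\in[-0.050,0.056],\qquad
 {\rm Re}\,\Ctb\in[-0.35,0.31].
 \label{eq:old}
\end{equation}
The first two come from $t\bar t\nu\bar\nu$ production, and the third
from single-top production with muons tagged up to $|y|=6$. All three
require rates measured to about one percent. We show here that a few
hundred events of large invariant mass give better limits, and that for
$\Cm$ a different final state should be used.

The ingredients of our analysis have a long history. Anomalous top
couplings in longitudinal boson fusion were studied in
Ref.~\cite{larios}. The energy growth caused by current operators was
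analyzed in Refs.~\cite{dror,mmm}, and for light quarks in
Ref.~\cite{primaries}. The gauge relations among the $tbW$, $bbZ$ and
$ttZ$ vertices are discussed in Ref.~\cite{berger}. At the MuC,
top production by boson fusion has been treated in
Refs.~\cite{costantini,cornet,liu}. The closest work in method is
Ref.~\cite{chenliu}, which derives the energy dependence of the
significance in $W^+W^-\to t\bar t$ in the effective $W$ approximation.
We also recall a differential study of that process in S.~Chen's EPFL
doctoral thesis, whose numbers we have not been able to compare with
ours. The use of the $t\bar t$ mass tail is therefore not new.
Recent studies of annihilation channels~\cite{han,biswas,spor} set
limits on other coefficients. What we add are the limit on $\Cm$ from
hard $b\bar b$ pairs, the limit on $\Ctb$ from hard $t\bar b$ pairs,
and a common analytic treatment of all three channels that includes the
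backgrounds present when no forward particle is detected.

As in Ref.~\cite{ubl}, we consider direct, tree-level sensitivity with
undecayed quarks, and we take ${\cal L}=(\sqrt s/{\rm TeV})^2/10$
${\rm ab}^{-1}$. Our approximations apply at $\sqrt s=10$ and $14$~TeV.
No simulation is used: all our numbers follow from the formulas below.

Section~\ref{sec:ops} defines the operators. In Sect.~\ref{sec:xs} we
derive the cross sections and check them against published Monte Carlo
results. Section~\ref{sec:limits} contains the limits and their
dependence on our assumptions, and Sect.~\ref{sec:final} a summary. The
event yields are worked out in Appendix~\ref{app}.

\section{Dimension-six current operators involving the top quark}
\label{sec:ops}

In the Warsaw basis~\cite{warsaw}, the terms of interest are
\begin{equation}
\begin{aligned}
 \Lambda^2\,\delta{\cal L}={}&
 (\vphi^\dagger i\DD_\mu\vphi)\left[\Ct\,\bar t_R\gamma^\mu t_R
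   +C^{(1)}_{\vphi Q}\,\bar Q\gamma^\mu Q\right]
 +C^{(3)}_{\vphi Q}\,(\vphi^\dagger i\DD{}^k_\mu\vphi)\,
   \bar Q\tau^k\gamma^\mu Q\\
 &+\left[\Ctb\,(\tilde\vphi^\dagger iD_\mu\vphi)\,
   \bar t_R\gamma^\mu b_R+{\rm H.c.}\right],
\end{aligned}
\label{eq:lag}
\end{equation}
with $\Lambda=1$~TeV. We write
$C^{(\pm)}_{\vphi Q}=C^{(1)}_{\vphi Q}\pm C^{(3)}_{\vphi Q}$. The
combination $\Cm$ shifts the left-handed $ttZ$ coupling. The combination
$\Cp$ shifts the $bbZ$ coupling and is tightly bounded by LEP and SLC, so
we set it to zero in the limits. The right-handed $tbW$ form factor is
$|V_R|=|\Ctb|v^2/2\Lambda^2$, as in Ref.~\cite{ubl}.

At high energy, longitudinal $W^\pm$ and $Z$ bosons scatter as the
Goldstone fields $\phi^\pm$ and $\chi$ in
$\vphi=(\phi^+,(v+h+i\chi)/\sqrt2)$~\cite{equiv}. With
$J_\mu=\phi^-i\overset{\leftrightarrow}{\partial}_\mu\phi^+$, the first
line of Eq.~(\ref{eq:lag}) contains
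\begin{equation}
 J_\mu\left[\Ct\,\bar t_R\gamma^\mu t_R+\Cp\,\bar t_L\gamma^\mu t_L
   +\Cm\,\bar b_L\gamma^\mu b_L\right].
 \label{eq:contact}
\end{equation}
The $Z$ couplings arise from the lower component of $\vphi$, and
Eq.~(\ref{eq:contact}) from the upper one. The roles of $t_L$ and $b_L$
are therefore exchanged. The coefficient $\Cm$ gives no contact term in
$W^+W^-\to t\bar t$, the process used in Ref.~\cite{ubl}, but it does
in $W^+W^-\to b\bar b$. There it also interferes with a large Standard
Model (SM) amplitude, top exchange, which is of order $y_t^2$.

We use $g^2=0.425$, $g'^2=0.1278$, $e^2=0.09825$, $m_W=80.4$~GeV,
$m_Z=91.2$~GeV and $y_t^2=2m_t^2/v^2=0.9817$, and we neglect $y_b$. For
two fields of weak isospin $T$ and hypercharge $Y$ we define
\begin{equation}
 c_{ff'}=g^2\,T_fT_{f'}+g'^2\,Y_fY_{f'} .
 \label{eq:c}
\end{equation}

\section{Hard quark-pair production: analytic cross sections}
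\label{sec:xs}

\subsection{Event selection}

We consider the processes
\begin{equation}
 \mu^+\mu^-\to b\bar b+X,\qquad t\bar t+X,\qquad
 (t\bar b\ {\rm or}\ \bar tb)+X,
\end{equation}
where $X$ recoils along the beams. The energy $E$ and longitudinal
momentum $p_z$ of the quark pair give the momentum fractions
$x_{1,2}=(E\pm p_z)/\sqrt s$, with $\sh=x_1x_2s$. Let $z=\cos\theta$ be
the scattering angle in the pair frame. We require
\begin{equation}
 |z|<\tfrac23,\qquad p_T({\rm pair})<P=300~{\rm GeV},
 \label{eq:cuts}
\end{equation}
and we assign each momentum fraction to one of the intervals
\begin{equation}
 X_1=[0.1,0.2],\qquad X_2=[0.2,0.4],\qquad X_3=[0.4,0.7].
\end{equation}
We keep the five unordered cells $(i,j)=(1,2),(1,3),(2,2),(2,3),(3,3)$.
Quark charges and spins are not measured.

At $10$~TeV the selected pairs have masses between $1.4$ and $7$~TeV,
and the quarks have $|y|<1.8$ and $p_T\gtrsim530$~GeV. The missing mass
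is at least about $3$~TeV. This removes annihilation accompanied by a
single boson, as well as radiation from only one beam.

In the \emph{untagged} scenario nothing is known about $X$, and we sum
over all first-order splittings of both beams. In the \emph{tagged}
scenario $X$ is identified, so that only the final states
$b\bar b\nu\bar\nu$, $t\bar t\nu\bar\nu$ and $tb\mu\nu$ remain. This
idealization is the one behind the first two entries of
Eq.~(\ref{eq:old}).

\subsection{Beam fluxes}

For hard scattering at $p_T\gg P,m_W$, the cross section factorizes into
collinear fluxes and on-shell amplitudes~\cite{ewa,borel}. A lepton of
definite chirality, with coupling $g_\ell$ to a vector boson $V$, emits
it with transverse momentum $q$ according to~\cite{ewa,cht}
\begin{equation}
 \frac{df}{dq^2}=\frac{g_\ell^2}{8\pi^2x}\,
 \frac{\{\,q^2,\ \bar x^2q^2,\ 2\bar x\,\bar m^2\,\}}{(q^2+\bar m^2)^2},
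 \qquad \bar x=1-x,\quad \bar m^2=\bar x\,m_V^2 .
 \label{eq:split}
\end{equation}
The three entries refer to a boson with the helicity sign of the lepton,
the opposite sign, and zero helicity. For the photon,
$\bar m^2=x^2m_\mu^2$.

The cut in Eq.~(\ref{eq:cuts}) acts on ${\bf q}_1+{\bf q}_2$, but it
still factorizes. In impact-parameter space it gives
$P\int db\,J_1(Pb)\tilde f_1(b)\tilde f_2(b)$. For $b\ll1/\bar m$, each
$\tilde f$ is at most linear in $\ln(b_0^2/b^2)$, where
$b_0=2e^{-\gamma_E}$. Moreover,
\begin{equation}
 \int_0^\infty du\,J_1(u)\left(\frac{b_0}{u}\right)^{2\epsilon}
 =e^{-2\gamma_E\epsilon}\,\frac{\Gamma(1-\epsilon)}{\Gamma(1+\epsilon)}
 =1+O(\epsilon^3).
\end{equation}
The first and second powers of the logarithm are thus simply evaluated
at $b=b_0/P$. Up to terms suppressed by $\bar m^2/P^2$, the result is
the product of two fluxes, each integrated over $q<P$.

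For an unpolarized $\mu^-$ beam we write $f_a=\rho_a/(16\pi^2x)$ and
$\ell_V=\ln(P^2/\bar xm_V^2)$. Equation~(\ref{eq:split}) gives
\begin{equation}
 \rho_{W_0}=\epsilon_W\,g^2\bar x,\qquad
 \rho_{Z_0}=\epsilon_Z\,\kappa_Z\bar x\equiv r\rho_{W_0},\qquad
 \rho_{W_d}=\tfrac12g^2(\ell_W-1),\qquad
 \rho_{W_s}=\bar x^2\rho_{W_d}.
 \label{eq:flux}
\end{equation}
Here $W_d$ and $W_s$ denote the dominant ($-$) and suppressed ($+$)
transverse helicities. The constant $\kappa_Z=2(g_L^2+g_R^2)=0.139$ is
built from the muon couplings to the $Z$. The fraction of longitudinal
bosons passing the cut is $P^2/(P^2+\bar m^2)$, and we use its smallest
value, $\epsilon_W=0.933$ or $\epsilon_Z=0.915$. Then $r=0.3208$. The
$\mu^+$ fluxes follow by reversing charges and helicities.

Transverse photons and $Z$ bosons interfere. Let $a$ and $b$ be the hard
amplitudes for $\gamma$ and $Z$, each multiplied by its coupling to the
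lepton. Integrating the squared sum over $q^2$, and omitting the negative
nonlogarithmic term of the photon flux, gives
\begin{equation}
 |a|^2\ln\frac{P^2}{x^2m_\mu^2}+2\,{\rm Re}(a^*b)\,\ell_Z+|b|^2(\ell_Z-1)
 \le |a|^2\ln\frac{\bar xm_Z^2}{x^2m_\mu^2}+|a+b|^2\,\ell_Z .
\end{equation}
The sum $a+b$ is the exchange of the unbroken gauge fields. We may
therefore bound these backgrounds from above with three incoherent
species, $N=\gamma,L,R$. They couple to a quark $f$ with strengths
$c_{\gamma f}=e^2Q_f$, $c_{Lf}\equiv c_{\mu_Lf}$ and
$c_{Rf}\equiv c_{\mu_Rf}$, which include the coupling to the beam. Their
fluxes for helicity $\pm$, normalized like the $\rho_a$, are
\begin{equation}
 n_\gamma^\pm=(1+\bar x^2)\ln\frac{\bar xm_Z^2}{x^2m_\mu^2},\qquad
 n_L^-=n_R^+=\ell_Z,\qquad n_L^+=n_R^-=\bar x^2\ell_Z .
 \label{eq:neutral}
\end{equation}

The lepton left after an emission can also enter the hard process. Such
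radiative return from both beams is of the same order in the couplings
as boson fusion. Take $x\to\bar x$ in Eq.~(\ref{eq:split}), sum over
boson helicities, and use $2x\le1+x^2$ and $g_R^2<g_L^2$. This gives the
upper bounds
\begin{equation}
 \rho_\mu=\frac{x(1+x^2)}{\bar x}\left[e^2\ln\frac{P^2}{\bar x^2m_\mu^2}
   +g_L^2\ln\frac{P^2}{xm_Z^2}\right],\qquad
 \rho_\nu=\frac{x(1+x^2)}{\bar x}\,\frac{g^2}{2}\ln\frac{P^2}{xm_W^2},
 \label{eq:lepton}
\end{equation}
where $\rho_\mu$ applies to each chirality and $g_L^2=0.0399$.

\subsection{Hard amplitudes}

We work at leading power in $m^2/\sh$, with $t=-\sh(1-z)/2$,
$u=-\sh(1+z)/2$ and $d\hat\sigma/dz=3|\M|^2/32\pi\sh$. The angle is
measured between the first incoming particle and the outgoing quark, and
$\Lambda=1$ is understood.

\paragraph{Two longitudinal bosons.}
Every diagram for $\phi^+\phi^-\to f\bar f$ is proportional to
$\bar u(p\!\!\!/_1-p\!\!\!/_2)P_{L,R}v$, whose modulus is
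$\sh\sin\theta$. Each one therefore acts as a shift of a coefficient in
Eq.~(\ref{eq:contact}). Gauge-boson exchange adds $c_{\phi^+f}/\sh$.

For quark exchange, the relevant Yukawa term is
$y_t\bar b_L\phi^-t_R+{\rm H.c.}$ Eliminating $b_L$ at tree level gives
\[
 \frac{y_t^2}{|t|}\,\phi^+\bar t_R\,i\partial\!\!\!/\,(\phi^-t_R)
 \;\to\;-\frac{y_t^2}{2|t|}\,J_\mu\,\bar t_R\gamma^\mu t_R
\]
for on-shell quarks. Eliminating $t_R$ instead exchanges $\phi^+$ and
$\phi^-$, and gives $+(y_t^2/2|u|)J_\mu\bar b_L\gamma^\mu b_L$. Hence
\begin{equation}
\begin{aligned}
 \M_{t_R}&=\sin\theta\left[\Ct\,\sh+\frac{g'^2}{3}-\frac{y_t^2}{1-z}\right],&
 \M_{t_L}&=\sin\theta\left[\Cp\sh+\frac{g^2}{4}+\frac{g'^2}{12}\right],\\
 \M_{b_L}&=\sin\theta\left[\Cm\sh-\frac{g^2}{4}+\frac{g'^2}{12}
     +\frac{y_t^2}{1+z}\right],&
 \M_{b_R}&=-\sin\theta\,\frac{g'^2}{6}.
\end{aligned}
\label{eq:LL}
\end{equation}

For $\phi^+\chi\to t\bar b$, isospin fixes the left-handed amplitude.
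The right-handed one follows from
$\tilde\vphi^\dagger\partial\vphi\supset
(i/\sqrt2)(\chi\partial\phi^+-\phi^+\partial\chi)$. Up to phases,
\begin{equation}
 \M^L_{tb}=\frac{\M_{t_L}-\M_{b_L}}{\sqrt2},\qquad
 \M^R_{tb}=\frac{\Ctb\,\sh\sin\theta}{\sqrt2}.
 \label{eq:tb}
\end{equation}
These two do not interfere. In $\chi\chi\to t\bar t$ there is no contact
term. The two exchange diagrams give
$\frac12y_t^2\sin\theta\,[(1-z)^{-1}-(1+z)^{-1}]=y_t^2z/\sin\theta$ for
each chirality.

\paragraph{Transverse bosons.}
At leading power the remaining amplitudes are those of the SM. With
center-of-mass polarization vectors, only the two quark-exchange
diagrams contribute to the nonvanishing helicity configurations.

Consider first a vector boson and a Goldstone boson with Yukawa coupling
$y$. Let the vector couple with strength $G_1$ to the outgoing quark
line, and with $G_2$ to the other line. Then
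\begin{equation}
 |\M|^2=2y^2\,\frac{(G_1u+G_2t)^2}{tu}.
 \label{eq:TL}
\end{equation}
The quark and the antiquark both have the helicity sign of the vector.

Two vectors must have opposite helicities. Let $G_t$ ($G_u$) be the
product of couplings when the first (second) one attaches to the
outgoing quark. Then
\begin{equation}
 |\M|^2=4\,\frac{(G_tu+G_ut)^2}{\sh^2}\times
 \begin{cases}u/t&\text{if the first vector has the quark's helicity sign},\\
 t/u&\text{otherwise}.\end{cases}
 \label{eq:TT}
\end{equation}
For equal couplings, Eqs.~(\ref{eq:TL}) and (\ref{eq:TT}) reduce to the
familiar crossed $h\to f\bar f\gamma$ and $\gamma\gamma\to f\bar f$
results. For $W\gamma\to t\bar b$ they have the expected radiation zero
at $|z|=1/3$.

Finally, $|\M|=|c_{\ell f}|(1\pm z)$ for $\ell\bar\ell\to f\bar f$, and
$|\M|=g^2(1+z)/2$ for $\nu\mu^+\to t\bar b$.

Different boson helicities do not interfere in our rates. Integration
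over the quark azimuth requires equal values of $\lambda_1-\lambda_2$.
Quark pairs of opposite helicities come from
$(\lambda_1,\lambda_2)=(0,0),(+,-),(-,+)$, and those of equal helicity
$\lambda$ from $(\lambda,0),(0,\lambda)$. Within each set the values of
$\lambda_1-\lambda_2$ are distinct.

\subsection{Event yields}

We adopt the hadronic top efficiency of Ref.~\cite{ubl},
$0.997\times0.68\times0.81=0.549$. We also include a $b$-tagging
efficiency of $0.8$, which Ref.~\cite{ubl} does not apply to single-top
production. The overall efficiencies are $K=0.64$, $0.30$ and $0.44$ for
$b\bar b$, $t\bar t$ and $t\bar b$. The number of events is
\begin{equation}
 N=N_0\sum_{a,b}\int\frac{dx_1}{x_1^2}\frac{dx_2}{x_2^2}\,
 \rho_a(x_1)\rho_b(x_2)\int_{-2/3}^{2/3}dz\,|\M_{ab}|^2,\qquad
 N_0=\frac{3K{\cal L}}{32\pi(16\pi^2)^2s}=46.6\,K .
 \label{eq:master}
\end{equation}
In each cell it has the form
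\begin{equation}
 N=B+N^{(1)}c+N^{(2)}|c|^2,\qquad c\equiv C\,s/\Lambda^2,
 \label{eq:N}
\end{equation}
where $C$ is the coefficient probed by the channel. Since ${\cal L}/s$
is fixed, $B$, $N^{(1)}$ and $N^{(2)}$ do not depend on the collider
energy. \emph{All limits on $C$ therefore scale as $1/s$.}

The integrals in Eq.~(\ref{eq:master}) factorize. They are evaluated in
Appendix~\ref{app}, and the results are given in Table~\ref{tab:yields}.

\begin{table}[t]\centering
\begin{tabular}{|l|l||r|r|r|r|r|}\hline
\multicolumn{2}{|c||}{cell}&$(1,2)$&$(1,3)$&$(2,2)$&$(2,3)$&$(3,3)$\\\hline\hline
$b\bar b$&$B$, $WW$ fusion$^*$&138.1&44.8&30.5&20.6&3.85\\
($\Cm$)&$B$, neutral fusion&44.2&15.7&9.5&6.8&1.26\\
&$B$, radiative return&4.2&6.5&2.7&8.2&6.46\\
&$N^{(1)}$&6.585&3.467&2.737&2.882&0.759\\
&$N^{(2)}$&0.1267&0.1222&0.1044&0.2013&0.0971\\\hline
$t\bar t$&$B$, $WW$ fusion$^*$&111.4&31.7&23.5&13.5&2.02\\
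($\Ct$)&$B$, neutral fusion&355.6&115.6&74.0&48.2&7.88\\
&$B$, radiative return&3.3&5.2&2.1&6.7&5.38\\
&$N^{(1)}$&$-3.242$&$-1.707$&$-1.348$&$-1.419$&$-0.373$\\
&$N^{(2)}$&0.0594&0.0573&0.0489&0.0944&0.0455\\\hline
$t\bar b+\bar tb$&$B$, $WZ$, $W\gamma$ fusion$^*$&195.4&69.7&43.2&30.6&5.37\\
($\Ctb$)&$B$, radiative return&8.9&13.1&5.3&15.5&11.19\\
&$N^{(2)}$&0.0280&0.0270&0.0230&0.0444&0.0214\\\hline
\end{tabular}
\caption{Coefficients of Eq.~(\ref{eq:N}), efficiencies included. For
$\Ctb$, $N^{(1)}=0$. The tagged scenario contains only the backgrounds
marked with an asterisk. The digits shown serve to check the arithmetic;
the physical accuracy is discussed in Sect.~\ref{sec:robust}.}
\label{tab:yields}
\end{table}

\subsection{Comparison with published Monte Carlo results}

The terms quadratic in $C$ are dominated by large $\sh$ even without
cuts. They can thus be compared with the full matrix-element results of
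Ref.~\cite{ubl}. Using $\int_0^1\bar x\,dx=1/2$ and
$\int_{-1}^1\sin^2\theta\,dz=4/3$, we find $\delta\sigma=\sigma_2|C|^2$
with
\begin{equation}
 \sigma_2^{WW}=\frac{g^4\,s}{32\pi(16\pi^2)^2\Lambda^4}=2.8~{\rm fb},\qquad
 \sigma_2^{WZ}=\frac{g^2\kappa_Z\,s}{32\pi(16\pi^2)^2\Lambda^4}=0.92~{\rm fb}
 \label{eq:sigma2}
\end{equation}
at $10$~TeV. The second value includes both charges.

In Ref.~\cite{ubl} the endpoints of each interval correspond to
$|\delta\sigma|=2\sqrt{\sigma_{\rm SM}/K{\cal L}}$. This is $0.087$~fb
for single top and $0.114$~fb for $t\bar t\nu\bar\nu$. The intervals in
Eq.~(\ref{eq:old}) then imply
\[
 \sigma_2^{WZ}=\frac{0.087~{\rm fb}}{0.35\times0.31}=0.80~{\rm fb},\qquad
 \sigma_2^{WW}=\frac{0.114~{\rm fb}}{0.106}
 \left(\frac1{0.050}-\frac1{0.056}\right)=2.3~{\rm fb}.
\]
The second number has a rounding uncertainty of about $20\%$. Both lie
somewhat below Eq.~(\ref{eq:sigma2}), as they should, since they include
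rapidity cuts. The asymmetry of the $\Ct$ interval also confirms the
sign of the interference in Eq.~(\ref{eq:LL}). Lastly, our annihilation
amplitudes give $\sigma(\mu^+\mu^-\to t\bar t)=1.80$~fb without cuts, to
be compared with $1.75$~fb in Ref.~\cite{ubl}.

\section{Limits from hard quark pairs at the MuC}
\label{sec:limits}

Some cells contain few events, so we use the Poisson likelihood ratio.
For data equal to the SM expectation it is~\cite{cowan}
\begin{equation}
 q(c)=2\sum_{\rm cells}\left[\Delta-B\ln\left(1+\frac{\Delta}{B}\right)\right],
 \qquad \Delta=N^{(1)}c+N^{(2)}|c|^2 .
 \label{eq:q}
\end{equation}
We quote the interval around $c=0$ in which $q<4$. For a single large
bin this is the $2\sigma$ criterion of Ref.~\cite{ubl}. At fixed
$\Delta$, $q$ decreases with $B$, because $\ln(1+w)\ge w/(1+w)$. The
upper bounds used for the backgrounds can therefore only weaken the
limits. The results are collected in Table~\ref{tab:limits}.

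\begin{table}[t]\centering
\begin{tabular}{|c|c|l||c|c|c|}\hline
$\sqrt s$&&scenario&this work&Ref.~\cite{ubl}&gain\\\hline\hline
10 TeV&$\Cm$&untagged&$[-0.023,+0.020]$&$[-0.10,+0.10]$&4.6\\
&&tagged&$[-0.018,+0.017]$&$[-0.10,+0.10]$&5.8\\
&$\Ct$&untagged&$[-0.052,+0.11]$&$[-0.11,+0.20]$&1.9\\
&&tagged&$[-0.027,+0.032]$&$[-0.050,+0.056]$&1.8\\
&$\Ctb$&untagged&$|C|<0.15$&about $1.1$&7\\
&&tagged&$|C|<0.13$&$[-0.35,+0.31]$&2.5\\\hline
14 TeV&$\Cm$&untagged&$[-0.012,+0.010]$&$[-0.070,+0.070]$&6.3\\
&&tagged&$[-0.0090,+0.0085]$&$[-0.063,+0.065]$&7.3\\
&$\Ct$&untagged&$[-0.027,+0.056]$&$[-0.070,+0.12]$&2.3\\
&&tagged&$[-0.014,+0.016]$&$[-0.030,+0.034]$&2.1\\
&$\Ctb$&untagged&$|C|<0.076$&--&--\\
&&tagged&$|C|<0.066$&$[-0.22,+0.20]$&3.2\\\hline
\end{tabular}
\caption{Individual $95\%$ CL limits from statistical uncertainties, for
$\Lambda=1$~TeV. The gain is the ratio of interval widths. The $\Ctb$
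entries of Ref.~\cite{ubl} are single-top limits on the real part, with
muon coverage $|y|<2.5$ (untagged row) or $|y|<6$ (tagged rows).}
\label{tab:limits}
\end{table}

\subsection{The left-handed $ttZ$ coupling from $b\bar b$ production}

The untagged sample has about $340$ SM events, and $\Cm=0.02$ adds about
$35$ at $10$~TeV. At $c=2.05$ the five cells contribute $1.01$, $0.81$,
$0.78$, $1.14$ and $0.30$ to $q$. Solving $q=4$ gives
\begin{equation}
 -2.30<c<2.04\quad\text{(untagged)},\qquad
 -1.77<c<1.66\quad\text{(tagged)}.
\end{equation}
The near symmetry shows that the limit is set by the interference term.
Forward tagging matters little. The $\gamma\gamma$ background is $16$
times smaller than for top quarks, and backgrounds with a single
longitudinal boson vanish with $y_b$. The $b\bar b$ channel thus
improves on top production by a factor of more than four, even with a
central detector alone.

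\subsection{The right-handed $ttZ$ coupling from $t\bar t$ production}

Here we obtain
\begin{equation}
 -5.2<c<11.0\quad\text{(untagged)},\qquad
 -2.7<c<3.2\quad\text{(tagged)}.
\end{equation}
For instance, at $c=-2.7$ the tagged cells contribute $0.72$, $0.72$,
$0.61$, $1.24$ and $0.62$ to $q$. Neutral fusion makes up three quarters
of the untagged sample, so forward tagging remains valuable, as
Ref.~\cite{ubl} found for the total rate. The upper limit is the weaker
one because the linear and quadratic terms partly cancel for $\Ct>0$.
The gain is close to two in both scenarios.

\subsection{The right-handed $tbW$ coupling from $t\bar b$ production}

By Eq.~(\ref{eq:tb}) the rate depends only on $|\Ctb|$, so the limit
applies to both the real and the imaginary part. At $|c|=15$ the
untagged cells contribute $0.19$, $0.42$, $0.52$, $1.89$ and $1.18$ to
$q$. We find
\begin{equation}
 |c|<14.8\quad\text{(untagged)},\qquad |c|<13.0\quad\text{(tagged)}.
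\end{equation}
At $10$~TeV the untagged limit corresponds to $|V_R|<4.5\times10^{-3}$.
It is stronger by a factor of $2.2$ than the limit that Ref.~\cite{ubl}
obtains with muon coverage up to $|y|=6$.

\subsection{Simultaneous limits and robustness}
\label{sec:robust}

\paragraph{Simultaneous variation.}
At leading power, $b\bar b$ production depends on only one of the three
coefficients, and so does $t\bar t$ production. The limits on $\Cm$ and
$\Ct$ therefore hold when all three are varied. The $t\bar b$ rate also
has a term linear in $\Cm$, with
$N^{(1)}_{tb}=(1.29,0.68,0.54,0.57,0.15)$ in the five cells.

In the Gaussian approximation, the untagged information on $|c|^2$ is
$\sum(N^{(2)})^2/B=9.4\times10^{-5}$. The information on $\Cm s$ from
$b\bar b$ and $t\bar b$ together is $0.90$, and the mixed entry is
$\sum N^{(1)}_{tb}N^{(2)}/B=1.4\times10^{-3}$. Profiling over $\Cm$
removes $2\%$ of the first number, and weakens the limit on $|\Ctb|$ by
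less than $1\%$.

\paragraph{Systematic uncertainty.}
A common normalization uncertainty $\delta$ gives, in the same
approximation,
\begin{equation}
 q=\sum\frac{\Delta^2}{B}-\frac{(\sum\Delta)^2}{\sum B+\delta^{-2}} .
\end{equation}
We evaluate this with the lowest power of $c$ in $\Delta$. For
$\delta=2\%$, the untagged limits on $\Cm$, $\Ct$ and $\Ctb$ widen by
$6\%$, $12\%$ and $2\%$. For $\delta=5\%$ they widen by $31\%$, $49\%$
and $8\%$. By comparison, $\delta=2\%$ increases the uncertainty of the
total $t\bar t\nu\bar\nu$ rate at $10$~TeV by a factor of $3.5$.

\paragraph{Neglected effects.}
The power corrections are of relative order $m_t^2/p_T^2$, $m_V^2/P^2$
and $q^2/p_T^2$. In the softest cell a typical $p_T$ is $0.9$~TeV, and
the signal has $q\sim m_W$. We therefore estimate an error of
$10$--$20\%$ on the tree-level yields.

Like Ref.~\cite{ubl}, we omit loop corrections, jet resolution and
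flavor misidentification. These effects may be sizable. A running Yukawa
coupling would lower the interference terms by about a third, and top
jets mistaken for $b$ jets would add to the $b\bar b$ sample. A real
measurement will need SM predictions beyond our accuracy.

To test the margin, suppose that all yields are halved. This amounts to
solving $q=8$, and has nearly the same effect as doubling every
background. The untagged limits at $10$~TeV become
\begin{equation}
 \Cm\in[-0.034,0.028],\qquad \Ct\in[-0.070,0.17],\qquad |\Ctb|<0.18 .
\end{equation}
All three still lie inside the corresponding intervals of
Ref.~\cite{ubl}, which are not subjected to any such penalty. The margin
is wide for $\Cm$ and $\Ctb$, and small for $\Ct$.

\paragraph{Range of validity.}
At $10$~TeV the effective theory must hold up to $\sqrt{\sh}=7$~TeV. With
$C/\Lambda^2=g_*^2/M^2$ and $M=7$~TeV, the untagged limits on $\Cm$ and
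$\Ctb$ correspond to $g_*\simeq1.0$ and $2.7$. The limit on $\Ctb$ comes
from the squared amplitude, as it essentially does in Ref.~\cite{ubl}.

\paragraph{Room for improvement.}
For amplitudes $\M_0+C\M_1$, the Cauchy--Schwarz inequality bounds the
Fisher information of any set of kinematic observables by
\[
 K{\cal L}\int d\Phi\,
 \frac{\left(2\,{\rm Re}\sum\M_0^*\M_1\right)^2}{\sum|\M_0|^2}
 \le4K{\cal L}\,\sigma_2 ,
\]
where $d\Phi$ includes the fluxes and the sums run over helicities. With
Eq.~(\ref{eq:sigma2}) and our efficiencies, a linear $2\sigma$ limit at
$10$~TeV cannot fall below $0.0075$ for $\Cm$ in $b\bar b\nu\bar\nu$, or
below $0.011$ for $\Ct$ in $t\bar t\nu\bar\nu$. Our tagged limits are
within a factor of three of these values.

\section{Final remarks}
\label{sec:final}

We have computed hard third-generation quark pairs at the MuC
analytically, and have obtained stronger projected limits on three of
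the six coefficients treated in Ref.~\cite{ubl}. The conclusions are the
following.
\begin{enumerate}
\item The left-handed $ttZ$ coefficient $\Cm$ is measured better in
  $b\bar b$ production than in top production. The interval narrows by a
  factor of $4.6$--$5.8$ at $10$~TeV and $6.3$--$7.3$ at $14$~TeV.
\item Hard $t\bar b$ pairs give $|\Ctb|<0.15$ at $10$~TeV and
  $|\Ctb|<0.076$ at $14$~TeV. This improves on the best previous MuC
  limits without a forward muon detector.
\item Hard $t\bar t$ pairs narrow the interval for $\Ct$ by a factor of
  about two, with or without forward tagging.
\item The limits scale as $1/s$. They hold when the three coefficients
  vary together, and they change little under a $2\%$ normalization
  uncertainty.
\end{enumerate}
We have not improved the dipole or Yukawa limits, nor those at $3$ and
$6$~TeV, where our selection would leave the domain of the high-energy
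expansion. Our comparison concerns direct sensitivity at the MuC.
Loop-level constraints from electroweak and flavor observables, which
can be stronger for a single coefficient, are outside its scope. A full
matrix-element and detector study of the $b\bar b$ and $t\bar b$
channels is the natural next step.

\appendix
\section{Evaluation of the event yields}
\label{app}

For each flux we define $a_i=\int_{X_i}dx\,\rho_a/x^2$, and likewise for
the $n_N^\pm$. For the longitudinal $W$ we also need
$(w_n)_i=\int_{X_i}dx\,x^{n-2}\rho_{W_0}$ with $n=0,1,2$. Every logarithm
in Eqs.~(\ref{eq:flux}), (\ref{eq:neutral}) and (\ref{eq:lepton}) is
replaced by its maximum over $X_i$. This affects only backgrounds, and
increases them. The remaining integrands are rational, and the results
are listed in Table~\ref{tab:moments}. For an unordered cell we write
\[
 [a\,b]=a_ib_j+a_jb_i\quad(i\ne j),\qquad [a\,b]=a_ib_i\quad(i=j).
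\]

The angular integrals over $|z|<2/3$ are
\begin{gather*}
 \int\sin^2\theta\,dz=\tfrac{92}{81},\qquad
 \int(1\pm z)^2dz=\tfrac{124}{81},\qquad
 \int\frac{z^2\,dz}{1-z^2}=\ln5-\tfrac43,\\
 J(a,b)\equiv\int\frac{(au+bt)^2}{tu}\,dz
   =\left(2\ln5-\tfrac43\right)(a^2+b^2)+\tfrac83\,ab,\\
 H(a,b)\equiv\int\frac{(au+bt)^2}{\sh^2}\,\frac ut\,dz
   =\left(2\ln5-\tfrac{193}{81}\right)a^2+\tfrac{62}{81}\,ab+\tfrac{23}{81}\,b^2 .
\end{gather*}
We abbreviate $J_0=J(1,0)=H(1,1)=1.8855$, $H_1=H(1,0)=0.8362$ and
$H_2=H(0,1)=0.2840$. Squaring Eqs.~(\ref{eq:LL}) and (\ref{eq:tb}),
summing over chiralities and integrating gives
\begin{align*}
 b\bar b:&\quad 1.578+2.401\,\Cm\sh+\tfrac{92}{81}(\Cm\sh)^2,\\
 t\bar t:&\quad 1.723-2.521\,\Ct\sh+\tfrac{92}{81}(\Ct\sh)^2,\\
 t\bar b:&\quad 0.656+1.068\,\Cm\sh
   +\tfrac{46}{81}\left[(\Cm)^2+|\Ctb|^2\right]\sh^2 .
\end{align*}
The signal coefficients are the linear and quadratic coefficients above,
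multiplied by $N_0[w_1w_1]$ and $N_0[w_2w_2]$ respectively. For
$t\bar b+\bar tb$ there is a further factor $2r$.

Equation~(\ref{eq:c}) gives
\[
\begin{array}{c|rrrr}
 &t_L&t_R&b_L&b_R\\\hline
 c_{Lf}&-0.1169&-0.0426&0.0956&0.0213\\
 c_{Rf}&-0.0213&-0.0852&-0.0213&0.0426\\
 c_{\nu f}&0.0956&-0.0426&-0.1169&0.0213
\end{array}
\]
The neutral vectors enter through the following sums over
$N=\gamma,L,R$:
\begin{gather*}
 F_f^\pm=\sum_N n_N^\pm\,c_{Nf}^2,\qquad
 \Phi=\sum_N(n_N^++n_N^-)\,J(c_{Nt_L},c_{Nt_R}),\qquad
 \Psi=\sum_N n_N^+\,J(c_{Nt_R},c_{Nb_L}),\\
 \Theta_d=\sum_N n_N^-\,H(c_{Nt_L},c_{Nb_L}),\qquad
 \Theta_s=\sum_N n_N^+\,H(c_{Nb_L},c_{Nt_L}).
\end{gather*}

We now list $B/N_0$ for each row of Table~\ref{tab:yields}. For $WW$
fusion,
\begin{align*}
 b\bar b:&\quad 1.578\,[w_0w_0]+g^4H_1[W_dW_d]+g^4H_2[W_sW_s],\\
 t\bar t:&\quad 1.723\,[w_0w_0]+g^4H_2[W_dW_d]+g^4H_1[W_sW_s]
   +2g^2y_t^2J_0\,[W_sw_0].
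\end{align*}
The last term involves $W_s$ because a transverse $W^+$ and a $\phi^-$
produce a left-handed top. By Eq.~(\ref{eq:TL}) the $W^+$ must then have
negative helicity, which is the suppressed one in a $\mu^+$ beam. The
conjugate configuration supplies the factor $2$.

For neutral fusion, with $f$ running over the two chiralities of the
quark,
\begin{align*}
 b\bar b:&\quad 4J_0\sum_{f,\pm}[F_f^\pm F_f^\pm],\\
 t\bar t:&\quad 4J_0\sum_{f,\pm}[F_f^\pm F_f^\pm]+2ry_t^2\,[\Phi\,w_0]
   +2r^2y_t^4\left(\ln5-\tfrac43\right)[w_0w_0].
\end{align*}
Radiative return contributes to either final state
\[
 \tfrac{124}{81}\sum_f\left\{(c_{Lf}^2+c_{Rf}^2)\,[\mu\mu]
   +c_{\nu f}^2\,[\nu\nu]\right\}.
\]

For $t\bar b+\bar tb$, boson fusion gives
\[
 2\left\{0.656\,r\,[w_0w_0]+2y_t^2\,[\Psi w_0]
 +\tfrac12rg^2y_t^2J_0\,[W_dw_0]
 +2g^2\,[W_d\Theta_d]+2g^2\,[W_s\Theta_s]\right\},
\]
and radiative return gives $2\times\frac{124}{81}(g^2/2)^2\,[\mu\nu]$.

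As an example, in cell $(2,2)$ the $WW\to b\bar b$ background is
\[
 29.82\,(0.8098+0.1960+0.0184)=30.5,
\]
and $N^{(1)}=29.82\times2.401\times0.1955^2=2.74$.

\begin{table}[ht]\centering
\begin{tabular}{|c|rrr||c|rrr|}\hline
&$X_1$&$X_2$&$X_3$&&$X_1$&$X_2$&$X_3$\\\hline
$w_0$&1.708&0.7165&0.2029&$F^-_{t_L}$&0.8560&0.3708&0.1372\\
$w_1$&0.2352&0.1955&0.1029&$F^+_{t_L}$&0.8118&0.3254&0.0984\\
$w_2$&0.03370&0.05551&0.05353&$F^-_{t_R}$&0.7675&0.3109&0.0978\\
$W_d$&1.973&1.139&0.6462&$F^+_{t_R}$&0.7858&0.3296&0.1138\\
$W_s$&1.465&0.5985&0.1521&$F^-_{b_L}$&0.2918&0.1354&0.0566\\
$n_\gamma^\pm$&157.0&62.99&19.65&$F^+_{b_L}$&0.2627&0.1056&0.0311\\
$n_L^-=n_R^+$&13.02&7.231&3.841&$F^-_{b_R}$&0.1919&0.0777&0.0245\\
$n_L^+=n_R^-$&9.673&3.800&0.9042&$F^+_{b_R}$&0.1965&0.0824&0.0285\\
$\mu$&1.486&1.947&3.178&$\Psi$&1.037&0.4540&0.1696\\
$\nu$&0.869&0.963&1.242&$\Theta_d$&0.4328&0.1845&0.0660\\
$\Phi$&10.08&4.162&1.379&$\Theta_s$&0.1142&0.0473&0.0153\\\hline
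\end{tabular}
\caption{Flux integrals and their combinations for $P=300$~GeV.}
\label{tab:moments}
\end{table}

\end{document}
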